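\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAs}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathsf c}
\newcommand{\mm}{\mathsf m}
\newcommand{\bb}{\mathsf b}
\newcommand{\Id}{\mathrm{Id}}
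\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\title{The induced metric and the concave bending lamination of a hyperbolic end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two, let $h$ be a Riemannian metric on $S$ of curvature greater than $-1$, and let $\mu$ be any measured lamination. We prove that exactly one hyperbolic end has bending lamination $\mu$ and contains a convex surface with induced metric $h$. This gives a hyperbolic structure on $S\times[0,1]$ with one convex boundary component and one concave pleated boundary component. If the metric $m$ of the pleated boundary is prescribed in place of $\mu$, a solution exists if and only if the length spectrum of $h$ strictly dominates that of $m$, and it is again unique. We also treat third fundamental forms and pairs of smooth surfaces. The proofs rest on a comparison theorem: the isometric deformations of nested convex surfaces form strictly ordered Lagrangian subspaces.
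\end{abstract}

\maketitle

\section*{Introduction}

In this paper $S$ is a closed oriented surface of genus $g\geq2$. We write $\T$ for its Teichm\"uller space and $\ML$ for its space of measured laminations. Riemannian metrics are smooth, and all data on $S$ are prescribed up to isotopy.

\subsection{Hyperbolic ends}
Remove the convex core from a quasi-Fuchsian manifold. Each remaining component is diffeomorphic to $S\times(0,\infty)$, is complete on one side, and is bounded on the other by a concave pleated surface. Kulkarni and Pinkall \cite{KP} attach a manifold of this kind, called a \emph{hyperbolic end}, to every complex projective structure on $S$. In general it embeds in no complete hyperbolic manifold, and its holonomy need not be discrete. We denote by $\E$ the space of marked hyperbolic ends, and we identify it with the space of marked projective structures.

\subsection{The data carried by an end}
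An end $E$ has a conformal structure at infinity $\cc(E)\in\T$. Its pleated boundary has a hyperbolic metric $\mm(E)\in\T$ and a bending lamination $\bb(E)\in\ML$, whose closed leaves may have any weight.

A \emph{convex surface} in $E$ is a closed embedded surface with positive principal curvatures whose Gauss map is a diffeomorphism onto the boundary at infinity. It carries an induced metric $I$, of curvature $K>-1$, and a third fundamental form $\III$, of curvature $K/(1+K)$. Together with the pleated boundary, it bounds a compact region homeomorphic to $S\times[0,1]$.

\subsection{Parametrization by boundary data}
A compact hyperbolic $3$-manifold with smooth strictly convex boundary is determined by $I$, and also by $\III$; the data that occur are known from work of Labourie \cite{Lab92a} and Schlenker \cite{Sch06}. For convex cores, Bonahon and Otal \cite{BO} described the bending laminations when the boundary is incompressible. Dular and Schlenker \cite{DS24,DS26} proved Thurston's conjectures that the induced metric, and outside the Fuchsian locus the bending lamination, determine the manifold.

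One may also prescribe different kinds of data on different boundary components, as in Chen--Schlenker \cite{CS}. Mesbah \cite{Mes} proved that a metric $h$ of curvature greater than $-1$ and a lamination $\mu$ without closed leaves of weight at least $\pi$ can be realized on opposite sides of a convex domain in a quasi-Fuchsian manifold.

In all these results the boundary is convex, so the manifold extends to a complete one. The rigidity arguments depend on this. For instance, the boundary terms in the integration by parts of \cite{DS26} change sign along a concave component.

For ends, the known parametrizations are of two types. In the first, both data lie on one surface: Thurston's parametrization by $(\mm,\bb)$, and Labourie's by $I$ and $\III$ on a surface of constant curvature \cite{Lab92b}. In the second, one datum lies at infinity. Scannell and Wolf \cite{SW} treated $(\bb,\cc)$, Dumas and Wolf \cite{DW} treated $(\mm,\cc)$, and Schlenker \cite{Sch26} recently treated $(I,\cc)$ for $K\leq0$ and $(\III,\cc)$ for $K<0$.

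\subsection{Main theorems of the paper}
We prescribe data on two different surfaces at finite distance. The first theorem uses the same data as \cite{Mes}, with the pleated surface now concave.

\begin{thmA}
Let $h$ be a metric on $S$ of curvature greater than $-1$, and let $\mu\in\ML$. There is a unique pair $(E,\Sigma)$ such that:
\begin{itemize}
\item $E$ is a hyperbolic end with bending lamination $\mu$;
\item $\Sigma$ is a convex surface in $E$ with induced metric $h$.
\end{itemize}
\end{thmA}

The curvature of $h$ may change sign, and there is no condition on $\mu$. The case $\mu=0$ is the known existence and uniqueness of a Fuchsian isometric immersion of $(S,h)$, see \cite{Gro,Sch06}. The dual statement is the following.

\begin{thmAs}
Let $h^*$ be a metric of negative curvature on $S$, and let $m\in\T$. There is a unique pair $(E,\Sigma)$ such that $\mm(E)=m$ and $\Sigma$ is a convex surface in $E$ with third fundamental form $h^*$.
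\end{thmAs}

When both data are induced metrics there is an obstruction. For a non-trivial free homotopy class $\gamma$, let $\ell_h(\gamma)$ be the least $h$-length of a curve in $\gamma$. Put
$$\theta(h,h')=\sup_\gamma\frac{\ell_{h'}(\gamma)}{\ell_h(\gamma)}.$$
We say that $h$ \emph{strictly dominates} $h'$ if $\theta(h,h')<1$. This turns out to be the only condition.

\begin{thmB}
Let $h$ be a metric on $S$ of curvature greater than $-1$, and let $m\in\T$. There is an end $E$ with $\mm(E)=m$ containing a convex surface $\Sigma$ with induced metric $h$ if and only if $h$ strictly dominates $m$. The pair $(E,\Sigma)$ is then unique.
\end{thmB}

Thus the equivariant convex isometric immersions of $(S,h)$ into $\HH^3$ are parametrized by $\ML$, and also by the hyperbolic metrics that $h$ strictly dominates. When $h$ has constant curvature, the second set is an open ball for Thurston's Lipschitz distance \cite{Thu}. Theorems A and B are the finite-distance counterparts of the theorems of Scannell--Wolf and Dumas--Wolf.

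The concave boundary can also be taken smooth.

\begin{thmC}
Let $h_0,h_1$ be metrics on $S$ whose curvatures satisfy $K_{h_0}>-1$ and $\max K_{h_0}<\min K_{h_1}$. There is an end containing convex surfaces $\Sigma_0,\Sigma_1$ with induced metrics $h_0,h_1$ if and only if $h_1$ strictly dominates $h_0$. The end and the surfaces are then unique, and $\Sigma_1$ lies between $\Sigma_0$ and infinity.
\end{thmC}

After rescaling both metrics, the normal projection from $\Sigma_1$ to $\Sigma_0$ gives an intrinsic consequence. Compare \cite{Thu,GK}, where bounds on length spectra are used to produce Lipschitz maps.

\begin{corollary}
Suppose that $\max K_{h_0}<\min K_{h_1}$ and that $h_1$ strictly dominates $h_0$. Then there is a diffeomorphism $(S,h_1)\to(S,h_0)$, isotopic to the identity, with Lipschitz constant less than $1$.
\end{corollary}

The uniqueness statements come from one comparison theorem. The space $\E$ is symplectic and the fibers of $\cc$ are Lagrangian. The Lagrangian subspaces transverse to these fibers carry an order $\prec$, like that of quadratic forms (Section \ref{order}).

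\begin{thmD}
Let $\Sigma$ be a convex surface in an end $E$. The first-order deformations of $E$ along which $\Sigma$ can be deformed isometrically form a Lagrangian subspace $L(\Sigma)\subset T_E\E$, transverse to the fiber of $\cc$. If a convex surface $\Sigma_1$ lies strictly between a convex surface $\Sigma_0$ and infinity, then $L(\Sigma_0)\prec L(\Sigma_1)$.
\end{thmD}

In particular, the region between any two disjoint convex surfaces of an end is infinitesimally rigid with respect to its boundary metric.

Several ideas in the proofs come from earlier work. The isometric deformations of convex surfaces were studied by Labourie \cite{Lab92b}, and we describe them by Lie algebra valued forms as in \cite{HK}. Lemma \ref{nonpositive} is a form of Schlenker's rigidity argument \cite{Sch26}. Mazzoli \cite{Maz} showed that the foliation by constant curvature surfaces is governed by a Hamiltonian flow. The use of monotone paths of Lagrangians follows symplectic Sturm theory \cite{Arn}. Finally, as in \cite{DS26}, we reach the pleated surface by passing a second-order estimate to the limit.

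The theorems leave some cases open. We do not treat non-smooth convex surfaces, we do not determine which pairs $(\III,\bb)$ occur, and we do not answer the following.

\begin{question}
Is the region between two disjoint convex surfaces determined by its boundary metrics without the curvature hypothesis of Theorem C?
\end{question}

\subsection*{Outline of the paper}
Sections 1 and 2 contain the background and the results that we quote. Section 3 proves a bound on the bending, which we call the closing lemma as in \cite{BO,Mes}. Section 4 proves Theorem D. In Section 5 we approximate the pleated boundary by smooth surfaces and obtain local uniqueness. Theorems A, A* and B are proved in Section 6, and Theorem C in Section 7.

\section{Preliminaries}

\subsection{Teichm\"uller space and measured laminations}\label{teich}
Both $\T$ and $\ML$ are homeomorphic to $\R^{6g-6}$. The length $\ell_m(\mu)$ is continuous on $\T\times\ML$. It is proper in $\mu$, uniformly for $m$ in a compact set.

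The function $\theta$ is continuous for the uniform topology on metrics. For every metric $h$ and every $r>0$, the set $\{m\in\T:\theta(h,m)\leq r\}$ is compact. The open set $\{m\in\T:\theta(h,m)<r\}$ is empty or contractible. Indeed, any two points of $\T$ are joined by a unique Weil--Petersson geodesic, which depends continuously on them, and length functions are convex along it \cite{Wol}. If $m,m'\in\T$ and $\theta(m,m')\leq1$, then $m=m'$ \cite[Theorem 3.1]{Thu}.

\begin{lemma}\label{cover}
A continuous, proper and locally injective map from $\T$ to a contractible manifold of dimension $6g-6$ is a homeomorphism.
\end{lemma}

\begin{proof}
By invariance of domain it is a local homeomorphism. Being proper, it is a covering map. Its source is connected and its target is simply connected.
\end{proof}

\subsection{Killing fields}
Orient $\HH^3$ and give $\CP=\partial_\infty\HH^3$ the boundary orientation. An element $\kappa$ of $\g=\mathfrak{sl}_2(\mathbb C)$ is both a Killing field of $\HH^3$ and a holomorphic vector field on $\CP$. The field $i\kappa$ is the rotation vector of $\kappa$, that is,
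\begin{equation}\label{killing}
\nabla_X\kappa=(i\kappa)\times X .
\end{equation}
So $\kappa$ is determined by the values of $\kappa$ and $i\kappa$ at one point, and these values are arbitrary. By \eqref{killing}, the function
$$Q(\kappa,\kappa')=\langle\kappa,i\kappa'\rangle+\langle i\kappa,\kappa'\rangle$$
is constant on $\HH^3$. It is a non-zero multiple of the imaginary part of the Killing form, and $Q(i\kappa,i\kappa')=-Q(\kappa,\kappa')$.

\subsection{An order on Lagrangian subspaces}\label{order}
We refer to \cite{Hub,Gol,Dum} for the facts in this paragraph. The space $\E$ is a complex manifold of real dimension $12g-12$, and the holonomy map is a local biholomorphism to the character variety. If $E$ has holonomy $\rho$, then $T_E\E$ is the space of closed $\rho$-equivariant $\g$-valued $1$-forms on $\tilde S$, modulo differentials of equivariant maps $\tilde S\to\g$. Goldman's form
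$$\omega([\alpha],[\alpha'])=\int_S Q(\alpha\wedge\alpha')$$
is symplectic. The map $\cc$ is a holomorphic submersion. Its vertical space $V=\ker d\cc$ is a complex subspace and is Lagrangian. The classes in $V$ are those represented, in a projective coordinate $z$, by the forms
\begin{equation}\label{vertical}
q(z)\,(w-z)^2\partial_w\otimes dz ,
\end{equation}
where $q(z)\,dz^2$ is a holomorphic quadratic differential.

Let $L,L'\subset T_E\E$ be Lagrangian and transverse to $V$. We write $L\prec L'$ if
$$\omega(\xi,\xi')>0\quad\text{for all non-zero }\xi\in L,\ \xi'\in L'\text{ with }\xi'-\xi\in V .$$
Since the fibers of $\cc$ are Lagrangian, local coordinates $x$ on $\T$ extend near $E$ to coordinates $(x,y)$ with $\omega=\sum dx_j\wedge dy_j$. Then $L$ and $L'$ are the graphs of symmetric matrices $A$ and $A'$, and $L\prec L'$ means that $A'-A$ is positive definite.

It follows that $\prec$ is transitive and that $L\prec L'$ implies $L\cap L'=0$. Moreover, a limit of Lagrangians lying between two fixed ones is still transverse to $V$. Finally, multiplication by $i$ preserves $V$ and changes the sign of $\omega$, so
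\begin{equation}\label{reverse}
L\prec L'\iff iL'\prec iL .
\end{equation}

\section{Hyperbolic ends}

\subsection{The pleated boundary}
The nearest point retraction of an end onto its pleated boundary is $1$-Lipschitz. We use the following three parametrizations.

\begin{theorem}[Thurston, see \cite{KP,Dum}; Scannell--Wolf \cite{SW}; Dumas--Wolf \cite{DW}]\label{three}
The maps
$$(\mm,\bb):\E\to\T\times\ML,\qquad(\bb,\cc):\E\to\ML\times\T,\qquad(\mm,\cc):\E\to\T\times\T$$
are homeomorphisms.
\end{theorem}

For the last two maps the cited papers give bijectivity, and invariance of domain gives the rest. For $x\in\T$, let $p_m(x)$ be the end with $(\mm,\cc)=(m,x)$, and let $p_\mu(x)$ be the end with $(\bb,\cc)=(\mu,x)$. These are sections of $\cc$, jointly continuous in $x$ and in the parameter.

\subsection{Convex surfaces}\label{surfaces}
A convex surface $\Sigma\subset E$ lifts to an equivariant immersion $f:\tilde S\to\HH^3$. Let $n$ be its unit normal pointing towards infinity, so that $B=\nabla n$ is positive definite. The orientation of $S$ is such that $JX=n\times X$ is the rotation by $\pi/2$. We have $K=\det B-1$, $\II=I(B\cdot,\cdot)$ and $\III=I(B\cdot,B\cdot)$. In the hyperboloid model, $n$ is an immersion into de Sitter space with induced metric $\III$.

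The Gauss map $G:\tilde S\to\CP$ is a developing map for $E$. Conversely, every equivariant immersion with $B>0$ comes from a convex surface in the end defined by its Gauss map \cite[Sections 1.3 and 2.4]{Sch26}. An equivariant immersion can be deformed smoothly along with its holonomy. Therefore a convex surface persists in all nearby ends.

The normal rays from $\Sigma$ foliate a closed neighborhood $E^+(\Sigma)$ of infinity. If $d$ is the signed distance to $\Sigma$, then $e^d$ has positive definite Hessian on a neighborhood of $E^+(\Sigma)$. So a geodesic that enters $E^+(\Sigma)$ never leaves it, and a geodesic tangent to $\Sigma$ stays in $E^+(\Sigma)$ in both directions. A ray that starts outside $E^+(\Sigma)$ and goes to infinity therefore meets $\Sigma$ exactly once, transversally.

We write $\Sigma_0<\Sigma_1$ when $\Sigma_1$ lies in the interior of $E^+(\Sigma_0)$. In that case the normal projection $\Sigma_1\to\Sigma_0$ is a diffeomorphism that shortens every non-zero vector. So the metric of $\Sigma_1$ strictly dominates that of $\Sigma_0$.

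Let $\Omega$ be the compact region between two convex surfaces $\Sigma<\Sigma'$. Call a smooth function $u$ on $\Omega$ \emph{admissible} if $\Hess u>0$, $u=0$ and $du(n)>0$ on $\Sigma$, and $u=1$ on $\Sigma'$. The admissible functions form a convex set.

\begin{lemma}\label{foliation}
The level sets of an admissible function foliate $\Omega$ by convex surfaces of $E$. If $\Sigma=\Sigma_0<\dots<\Sigma_r=\Sigma'$, then some admissible function is constant on each $\Sigma_j$.
\end{lemma}

\begin{proof}
Along a normal ray from $\Sigma$, an admissible function $u$ is convex and has positive initial derivative. So $u$ has no critical point, and its level sets are normal graphs over $\Sigma$ with positive second fundamental form. The outward normal rays of a level set leave $\Omega$ through $\Sigma'$, because $u$ increases along them. Its Gauss map is then a local diffeomorphism to the boundary at infinity of $E$. It is a homotopy equivalence, hence a diffeomorphism.

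For the second claim we work inwards, starting from $e^{d_r}$ near $\Sigma_r$, where $d_j$ is the signed distance to $\Sigma_j$. Suppose that $u$ has been constructed from $\Sigma_r$ down to a neighborhood of $\Sigma_j$, with $\Hess u>0$, and with $u$ constant and $du(n)>0$ on $\Sigma_j$. Add a constant so that $u=0$ on $\Sigma_j$. Choose $\eta>0$ so that $\{-\eta\leq u\leq0\}$ is a collar disjoint from $\Sigma_{j-1}$. Put $u'=\varepsilon e^{d_{j-1}}-\eta/2$, with $\varepsilon>0$ so small that $u'<-\eta/4$ on $\Omega$.

On the collar, replace $u$ by a regularized maximum of $u$ and $u'$. It has positive definite Hessian, equals $u$ near $\Sigma_j$, and equals $u'$ near the other side of the collar. Extend it by $u'$ down to a neighborhood of $\Sigma_{j-1}$. After the last step, normalize by an affine map.
\end{proof}

\subsection{Foliation by $k$-surfaces}\label{ksurf}

\begin{theorem}[Labourie \cite{Lab91,Lab92b}]\label{labourie}
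Every end is foliated by convex surfaces $S_k$ of constant curvature $k\in(-1,0)$, with $S_k<S_{k'}$ for $k<k'$. Given metrics of constant curvatures $k$ and $k/(1+k)$, there is a unique end in which they are isotopic to the induced metric $I_k$ and to the third fundamental form $\III_k$ of $S_k$.
\end{theorem}

Under a normal variation $Nn$ of $S_k$, the variation of the curvature is
$$-(1+k)\tr(B^{-1}\Hess N)-k\,(\tr B)\,N .$$
By the maximum principle this operator is invertible, and the preimage of $1$ is positive. Hence $S_k$ depends smoothly on $(E,k)$, and $k$ is a smooth function on $E$ without critical points.

\begin{lemma}\label{maxprinciple}
On a convex surface $\Sigma$ of curvature $K$, the function $k$ satisfies $\min K\leq k\leq\max K$. In particular, a convex surface of constant curvature is a leaf of the foliation.
\end{lemma}

\begin{proof}
Where $k|_\Sigma$ is maximal, $\Sigma$ touches a leaf from the inside. Its shape operator is then at least that of the leaf, so $K\geq k$. Where $k|_\Sigma$ is minimal, the inequalities are reversed.
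\end{proof}

\begin{theorem}[Bonsante--Mondello--Schlenker {\cite[Section 6]{BMS}}]\label{bms}\leavevmode
\begin{enumerate}
\item In every end $E$ we have $\ell_{\III_k}(\gamma)\geq i(\bb(E),\gamma)$ for all simple closed curves $\gamma$.
\item Let $k_n\to-1$, and let $E_n$ be ends. Suppose that the hyperbolic metrics $|k_n|I_{k_n}(E_n)$ converge to $m\in\T$, and that the length spectra of $\III_{k_n}(E_n)$ converge to $i(\mu,\cdot)$, where $\mu\neq0$. Then $E_n$ converges to the end with $(\mm,\bb)=(m,\mu)$.
\end{enumerate}
\end{theorem}

\subsection{Prescribing the conformal structure at infinity}

\begin{theorem}[Schlenker {\cite[Theorems 1.2, 1.3 and Section 1.7]{Sch26}}]\label{schlenker}\leavevmode
\begin{enumerate}
\item Let $x\in\T$, and let $h$ have curvature in $(-1,0]$. There is a unique pair $(E,\Sigma)$ with $\cc(E)=x$ and $I=h$. The same holds with $\III=h^*$ if $h^*$ has negative curvature.
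\item Let $h_n\to h$ smoothly, all of curvature greater than $-1$. Suppose that $(S,h_n)$ is embedded isometrically as a convex surface in $E_n$, and that $\cc(E_n)$ converges. Then a subsequence of these embeddings converges smoothly to an isometric embedding of $(S,h)$ as a convex surface in an end.
\end{enumerate}
\end{theorem}

\section{Closing lemma}

In this section $\Sigma$ is a convex surface in $E$, with $I=h$ and $\III=h^*$. We put $m=\mm(E)$ and $\mu=\bb(E)$. The first lemma extends \cite[Lemma 4.2]{Mes} from $k$-surfaces to all convex surfaces.

\begin{lemma}\label{upper}
The metric $h$ strictly dominates $m$, and $\ell_{h^*}(\gamma)\geq i(\mu,\gamma)$ for all simple closed curves $\gamma$.
\end{lemma}

\begin{proof}
Choose $k$ with $S_k<\Sigma$. Then $h$ strictly dominates $I_k$, and $\ell_{I_k}\geq\ell_m$ by the nearest point retraction.

Join $S_k$ to $\Sigma$ by a foliation as in Lemma \ref{foliation}. Parametrize the leaves so that $\partial_tf=Nn$ with $N>0$. In the hyperboloid model, $\partial_tn=Nf-df(\grad N)$. Reparametrizing by the flow of $B^{-1}\grad N$ turns this into $\partial_tn=Nf$. Then $\partial_t\III=2N\II>0$, so $\ell_{h^*}\geq\ell_{\III_k}$. We conclude by Theorem \ref{bms}(1).
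\end{proof}

\begin{lemma}[Closing lemma]\label{closing}
With $\theta=\theta(h,m)$, we have
$$\ell_m(\mu)\leq\frac{\theta}{1-\theta}\area(S,h).$$
\end{lemma}

\begin{proof}
Both sides are continuous, convex surfaces persist in nearby ends, and weighted multicurves are dense in $\ML$. So we may assume that $\mu=\sum w_j\gamma_j$ is a weighted multicurve.

The part of $E$ lying over $\gamma_j$ is then a wedge with metric
$$dt^2+\cosh^2t\,dx^2+\sinh^2t\,d\phi^2,\qquad t>0,\quad x\in\R/\ell_m(\gamma_j)\mathbb Z,\quad\phi\in[0,w_j].$$
By Section \ref{surfaces}, $\Sigma$ meets this wedge in a smooth graph $t=t(x,\phi)$. Fix $\phi$. The corresponding half-cylinder is totally geodesic, and $\Sigma$ meets it in a closed curve homotopic to $\gamma_j$.

Consider a unit speed geodesic tangent to this curve. Along it, $C=\dot x\cosh^2t$ is constant and $\dot t^2=1-C^2/\cosh^2t$. If $|C|<1$, the geodesic reaches $t=0$ in one of its two directions. This is impossible, because it stays in $E^+(\Sigma)$. Hence $|C|\geq1$, which means that the length element of the curve is at most $\cosh^2t\,dx$. It follows that
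$$\ell_h(\gamma_j)\leq\ell_m(\gamma_j)+\int\sinh^2t\,dx .$$

The area element of the graph is at least $\sinh t\cosh t\,dx\,d\phi$. Integrating in $\phi$ and summing over $j$, we obtain
$$\theta^{-1}\ell_m(\mu)\leq\sum_jw_j\ell_h(\gamma_j)\leq\ell_m(\mu)+\area(S,h).\qedhere$$
\end{proof}

\begin{corollary}\label{compact}
Let $\theta_0<1$, and let $h$ range over a compact family of metrics. The ends $E$ that contain a convex surface with induced metric $h$ and satisfy $\theta(h,\mm(E))\leq\theta_0$ form a relatively compact subset of $\E$.
\end{corollary}

\begin{proof}
The metrics $\mm(E)$ stay in a compact set by Section \ref{teich}. So do the laminations $\bb(E)$, by Lemma \ref{closing}. Apply Theorem \ref{three}.
\end{proof}

\section{Comparison of convex surfaces}

\subsection{Isometric deformations}
Let $\Sigma\subset E$ be a convex surface with lift $f$. We identify $T\tilde S$ with its image under $df$. To an equivariant $\g$-valued $1$-form $\alpha$ we associate the vector-valued forms
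$$v(X)=\alpha(X)\big(f(p)\big),\qquad a(X)=\big(i\alpha(X)\big)\big(f(p)\big),\qquad X\in T_p\tilde S .$$
By \eqref{killing}, $\alpha$ is closed if and only if
\begin{equation}\label{closed}
d^\nabla v(X,Y)=a(Y)\times X-a(X)\times Y,\qquad d^\nabla a(X,Y)=v(X)\times Y-v(Y)\times X .
\end{equation}
Let $R(\Sigma)$ be the space of closed forms with $v=0$, and let $L(\Sigma)$ be its image in $T_E\E$. Lemma \ref{deform} and Proposition \ref{sections} will show that this is the space described in Theorem D.

When $v=0$, the first equation in \eqref{closed} says that $a$ is tangent to $\Sigma$ and traceless. So $a=Jb$ with $b$ self-adjoint. The tangential and normal parts of the second equation are
\begin{equation}\label{lin}
d^Db=0,\qquad\tr(B^{-1}b)=0,
\end{equation}
where $D$ is the Levi-Civita connection of $I$. These are the linearized Gauss--Codazzi equations. Since $B>0$, the last one gives
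\begin{equation}\label{negative}
\det a=\det b\leq0,\quad\text{with equality only where }a=0 .
\end{equation}

\begin{lemma}\label{lagrangian}
The map $R(\Sigma)\to T_E\E$ is injective and $L(\Sigma)$ is Lagrangian. Both spaces vary smoothly in smooth families of convex surfaces.
\end{lemma}

\begin{proof}
Suppose that $d\kappa\in R(\Sigma)$ with $\kappa$ equivariant. Put $\xi(p)=\kappa(p)(f(p))$ and $r(p)=(i\kappa(p))(f(p))$. Then $\nabla_X\xi=r\times X$. If $\eta$ is the $1$-form $\langle\xi,\cdot\rangle$ on $S$, the symmetric part of $D\eta$ is therefore $-\langle\xi,n\rangle\II$.

Take an isothermal coordinate $z$ for $\II$ and write $\eta=\bar\zeta\,dz+\zeta\,d\bar z$. The $d\bar z^2$-component of $D\eta$ vanishes, so $|\zeta_{\bar z}|\leq C|\zeta|$ locally. By the similarity principle \cite{Vek}, either $\eta=0$, or the vector field $\II$-dual to $\eta$ has only isolated zeros of positive index. The second case is excluded by $\chi(S)<0$. So $\eta=0$, then $\xi=0$, then $r=0$. This proves injectivity.

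Consider $d^D$ acting on self-adjoint $b$ with $\tr(B^{-1}b)=0$. It is elliptic, because no such $b$ has rank one. Deforming $B$ to $\Id$ deforms it to the $\bar\partial$ operator on quadratic differentials, so its real index is $6g-6$. Hence $\dim R(\Sigma)\geq6g-6$.

On the other hand, $Q(\alpha\wedge\alpha')=0$ for $\alpha,\alpha'\in R(\Sigma)$, so $L(\Sigma)$ is isotropic. It follows that $\dim R(\Sigma)=6g-6$ and that the elliptic operator is onto. The kernels of a smooth family of surjective elliptic operators vary smoothly.
\end{proof}

\begin{lemma}\label{deform}
Consider a first-order deformation of $(E,\Sigma)$ that preserves $I$ (respectively $\III$). Its class in $T_E\E$ is represented by a form in $R(\Sigma)$ (respectively $iR(\Sigma)$). This form vanishes only if the deformation of $f$ is the restriction of a Killing field.
\end{lemma}

\begin{proof}
Suppose that $I$ is preserved. For each $p$ there is a unique Killing field $\kappa(p)$ that agrees with $\dot f$ to first order along $f$ at $p$. Differentiating the equivariance relation shows that $\kappa(\gamma p)-\mathrm{Ad}\rho(\gamma)\kappa(p)$ is the cocycle of the deformation. So $\alpha=d\kappa$ represents its class. Differentiating $\kappa(p)(f(p))=\dot f(p)$ gives $v=0$. If $\alpha=0$, then $\kappa$ is constant.

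If $\III$ is preserved, apply the same construction to the immersion $n$ into de Sitter space. Then $\alpha(X)$ fixes $n(p)$, that is, it preserves the plane tangent to $f$ at $p$. So for the form $i\alpha$, the part $a$ is tangent to $\Sigma$, and $v=\nu\otimes n$ for a $1$-form $\nu$. The tangential part of the first equation in \eqref{closed} reads $\nu(Y)BX=\nu(X)BY$. Hence $\nu=0$ and $i\alpha\in R(\Sigma)$. The last claim follows as before, since $n$ determines $f$.
\end{proof}

\subsection{Surfaces of non-positive curvature}
The transversality in the next lemma is due to Schlenker \cite{Sch26}. We give a proof that also yields the inequality.

\begin{lemma}\label{nonpositive}
If $\Sigma$ has curvature $K\leq0$, then $L(\Sigma)$ is transverse to $V$, and $iL(\Sigma)\prec L(\Sigma)$.
\end{lemma}

\begin{proof}
Let $\alpha\in R(\Sigma)+iR(\Sigma)$, so that $v$ and $a$ are both tangent to $\Sigma$. We claim that
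\begin{equation}\label{integral}
[\alpha]\in V\quad\Longrightarrow\quad\int_S\det(v-Ja)\,dA_I\geq0 .
\end{equation}

Use $z=G(p)$ as a coordinate. Let $e^{\varphi(z)}|dz|$ be the visual metric of $f(p)$, evaluated at $G(p)$. Then $e^{2\varphi}|dz|^2$ is the metric at infinity $I((\Id+B)\cdot,(\Id+B)\cdot)$. Its curvature is $K/\det(\Id+B)$ \cite[Section 2.5]{Sch26}, so $\varphi_{z\bar z}\geq0$. We write $dA$ for its area form. The horosphere centered at $G(p)$ is tangent to $f$ at $p$. So this metric agrees to first order at $G(p)$ with the visual metric of the fixed point $f(p)$.

Expand $\alpha=(\alpha_0+\alpha_1(w-z)+\alpha_2(w-z)^2)\partial_w$, where the $\alpha_j$ are complex $1$-forms. Along the normal ray, $\alpha(X)$ is the Jacobi field with initial value $v(X)$ and initial derivative $-Ja(X)$. So its value at $G(p)$ corresponds to $v(X)-Ja(X)$ under the visual isometry, and
$$\det(v-Ja)\,dA_I=\big(|\alpha_0^{1,0}|^2-|\alpha_0^{0,1}|^2\big)\,dA .$$
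In a ball model centered at $f(p)$ with $G(p)=0$, a Killing field with $v$ and $a$ tangent has the form $(c+c'w^2)\partial_w$. Its covariant derivative for the visual metric vanishes at $0$. In our coordinate this reads $\alpha_1=-2\varphi_z\alpha_0$.

Suppose that $[\alpha]\in V$. Then $\alpha$ is the sum of a form \eqref{vertical} and of $d\kappa$, for an equivariant map $\kappa=(u+u_1(w-z)+u_2(w-z)^2)\partial_w$. Comparing coefficients gives
$$\alpha_0=du-u_1\,dz,\qquad(u_1)_{\bar z}=-2\varphi_zu_{\bar z}.$$
Here $u\,\partial_z$ is a vector field on $S$. The expressions $\delta=u_z+2\varphi_zu$ and $\psi=u_1+2\varphi_zu$ are functions on $S$, and
$$\alpha_0=(\delta-\psi)\,dz+u_{\bar z}\,d\bar z,\qquad\psi_{\bar z}=2\varphi_{z\bar z}u,\qquad\delta_{\bar z}=e^{-2\varphi}(e^{2\varphi}u_{\bar z})_z+2\varphi_{z\bar z}u .$$
For any function $\chi$, Stokes' theorem gives $\int\delta\bar\chi\,dA=-\int u\,\overline{\chi_{\bar z}}\,dA$. Put $\Lambda=2\int\varphi_{z\bar z}|u|^2dA\geq0$. Taking $\chi=\psi$, and then $\chi=\delta$ with one more integration by parts, we get
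$$\int\delta\bar\psi\,dA=-\Lambda,\qquad\int|\delta|^2dA=\int|u_{\bar z}|^2dA-\Lambda .$$
Therefore $\int(|\delta-\psi|^2-|u_{\bar z}|^2)\,dA=\Lambda+\int|\psi|^2dA\geq0$. This proves \eqref{integral}.

If $\alpha\in R(\Sigma)$ and $[\alpha]\in V$, then \eqref{negative} and \eqref{integral} force $\alpha=0$. So $L(\Sigma)$ and $iL(\Sigma)$ are transverse to $V$.

Now let $\alpha,\alpha'\in R(\Sigma)$ be non-zero, with $[\alpha-i\alpha']\in V$. For this difference, $v-Ja$ equals $-(a'+Ja)$. In a positive orthonormal frame $(e_1,e_2)$,
$$\det(a'+Ja)=\det a+\det a'+\langle a'(e_1),a(e_2)\rangle-\langle a'(e_2),a(e_1)\rangle .$$
The last two terms make up $Q(i\alpha'\wedge\alpha)(e_1,e_2)$. So \eqref{negative} and \eqref{integral} give $\omega([i\alpha'],[\alpha])>0$.
\end{proof}

\subsection{The proof of Theorem D}

\begin{lemma}\label{monotone}
Let $\Sigma_t$ be the level sets of an admissible function. Suppose that every $L(\Sigma_t)$ is transverse to $V$. Then $L(\Sigma_{t_0})\prec L(\Sigma_{t_1})$ for $t_0<t_1$.
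\end{lemma}

\begin{proof}
Parametrize the leaves so that $\partial_tf_t=Nn$ with $N>0$. Fix a non-zero vector in $T_{\cc(E)}\T$, and let $\alpha_t\in R(\Sigma_t)$ be the form whose class projects to it. It depends smoothly on $t$, and $[\dot\alpha_t]\in V$.

Differentiate the identity $\alpha_t(X)(f_t(p))=0$ in $t$. By \eqref{killing},
$$\dot\alpha_t(X)(f_t(p))=-N\,a_t(X)\times n .$$
Hence $Q(\alpha_t\wedge\dot\alpha_t)=-2N\det a_t\,dA_{I_t}$. Since $V$ is isotropic and contains $[\alpha_t]-[\alpha_{t_0}]$, we get
$$\omega([\alpha_{t_0}],[\alpha_{t_1}])=\int_{t_0}^{t_1}\omega([\alpha_t],[\dot\alpha_t])\,dt=-2\int_{t_0}^{t_1}\!\!\int_SN\det a_t\,dA_{I_t}\,dt .$$
This is positive by \eqref{negative}.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemmas \ref{foliation}, \ref{lagrangian} and \ref{monotone}, it is enough to show that $L(\Sigma)$ is transverse to $V$ for every convex surface $\Sigma$.

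Choose $k_0,k_1$ with $S_{k_0}<\Sigma<S_{k_1}$. On the region between these two leaves, $e^{Ck}$ has positive definite Hessian for large $C$, because its level sets are strictly convex. Let $u_0$ be its affine normalization, which is admissible. Let $u_1$ be an admissible function on the same region that is constant on $\Sigma$. For $s,t\in[0,1]$, put
$$\Sigma_{s,t}=\{(1-s)u_0+su_1=t\}.$$
The Lagrangians $L(\Sigma_{s,t})$ depend continuously on $(s,t)$.

Let $P$ be the set of $s$ such that $L(\Sigma_{s,t})$ is transverse to $V$ for all $t$. It is open, and it contains $0$ by Lemma \ref{nonpositive}. For $s\in P$ and $0<t<1$, Lemma \ref{monotone} gives
$$L(S_{k_0})\prec L(\Sigma_{s,t})\prec L(S_{k_1}).$$
These bounds do not depend on $s$, so $P$ is closed by Section \ref{order}. Thus $1\in P$, and $\Sigma$ is one of the surfaces $\Sigma_{1,t}$.
\end{proof}

Write $L_k=L(S_k)$. Theorem D, Lemma \ref{nonpositive} and \eqref{reverse} show that in every end
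\begin{equation}\label{chain}
iL_{k'}\prec iL_k\prec L_k\prec L_{k'}\qquad\text{for }-1<k<k'<0 .
\end{equation}

\subsection{The ends that contain a given metric}
We need Theorem \ref{schlenker}(1) in differentiable form, and without the hypothesis $K\leq0$ for induced metrics.

\begin{proposition}\label{sections}\leavevmode
\begin{enumerate}
\item Let $h$ have curvature greater than $-1$. For each $x\in\T$ there is a unique pair $(E,\Sigma)$ with $\cc(E)=x$ and $I=h$. The section $s_h:x\mapsto E$ is smooth, and its image has tangent space $L(\Sigma)$. It varies smoothly along smooth paths of metrics.
\item Let $h^*$ have negative curvature. The section $s^*_{h^*}$ defined in the same way by $\III=h^*$ is smooth, and its image has tangent space $iL(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
An isometry of $(S,h)$ isotopic to the identity is the identity. So the pairs $(E,\Sigma)$ with $I=h$ correspond to the set $\mathcal G_h$ of positive self-adjoint solutions of $d^DB=0$ and $\det B=1+K_h$.

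The linearization of this system is \eqref{lin}, which is elliptic and onto by the proof of Lemma \ref{lagrangian}. By the implicit function theorem and elliptic regularity, $\mathcal G_h$ is a manifold of dimension $6g-6$, varying smoothly with $h$. By Lemmas \ref{lagrangian} and \ref{deform}, the map $\mathcal G_h\to\E$ is an immersion with tangent space $L(\Sigma)$. Transversality to $V$ makes $\cc:\mathcal G_h\to\T$ a local diffeomorphism.

Join $h$ to a metric of constant curvature by a smooth path $(h_t)_{t\in[0,1]}$ of metrics of curvature greater than $-1$. Any path becomes one after a suitable rescaling. The map $\bigsqcup_t\mathcal G_{h_t}\to\T\times[0,1]$ is a local homeomorphism, and it is proper by Theorem \ref{schlenker}(2). So it is a covering, and it has one sheet by Theorem \ref{schlenker}(1). This proves (1).

For (2), the unknown is $B^{-1}$. It is a positive self-adjoint Codazzi operator for $h^*$, with determinant $1-K_{h^*}$. The linearized system is again elliptic of index $6g-6$. Its kernel injects into $iR(\Sigma)$ by Lemma \ref{deform}, so it is onto. As before, the solutions form a manifold immersed in $\E$ with tangent space $iL(\Sigma)$, on which $\cc$ is a local diffeomorphism. This local diffeomorphism is bijective by Theorem \ref{schlenker}(1).
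\end{proof}

\section{Approximation by first and third fundamental forms}

A \emph{$k$-section} is a section $s_h$ with $h$ of constant curvature $k$, or a section $s^*_{h^*}$ with $h^*$ of constant curvature $k/(1+k)$. By Lemma \ref{maxprinciple} and Proposition \ref{sections}, its tangent spaces are $L_k$ in the first case and $iL_k$ in the second.

\begin{lemma}\label{approx}
For $m\in\T$ and $\mu\in\ML$, each of the sections $p_m$ and $p_\mu$ is a locally uniform limit of $k_n$-sections, for some sequence $k_n\to-1$.
\end{lemma}

\begin{proof}
Let $k_n\to-1$ and $h_n=m/|k_n|$. Take a convergent sequence $x_n\to x$ in $\T$, and put $E_n=s_{h_n}(x_n)$. Lemma \ref{upper} gives $\theta(m,\mm(E_n))\leq|k_n|^{-1/2}$. By Section \ref{teich}, $\mm(E_n)\to m$. So $E_n\to p_m(x)$ by Theorem \ref{three}. This proves that $s_{h_n}\to p_m$ locally uniformly.

Next let $\mu\neq0$. By Thurston's compactification, there are hyperbolic metrics $m_n$ and numbers $\varepsilon_n\to0$ with $\varepsilon_n\ell_{m_n}\to i(\mu,\cdot)$. The metric $h_n^*=\varepsilon_n^2m_n$ has curvature $k_n/(1+k_n)$ for a sequence $k_n\to-1$.

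For $m\in\T$, let $F_n(m)$ be the end with $I_{k_n}=m/|k_n|$ and $\III_{k_n}=h_n^*$. Let $F(m)$ be the end with $(\mm,\bb)=(m,\mu)$. By Theorem \ref{bms}(2), $F_n\to F$ locally uniformly.

The map $\cc\circ F$ is a homeomorphism of $\T$ by Theorem \ref{three}. So is $\cc\circ F_n$, since it has the continuous inverse $x\mapsto|k_n|I_{k_n}(s^*_{h_n^*}(x))$. When homeomorphisms of a manifold converge locally uniformly to a homeomorphism, so do their inverses. Hence
$$s^*_{h_n^*}=F_n\circ(\cc\circ F_n)^{-1}\longrightarrow F\circ(\cc\circ F)^{-1}=p_\mu .$$
The case $\mu=0$ follows by a diagonal argument, since $p_\mu$ depends continuously on $\mu$.
\end{proof}

A limit of injective maps need not be injective. What survives the limit here is the gap given by \eqref{chain}, which is uniform as $k\to-1$.

\begin{proposition}\label{local}
Let $s$ be a section $s_h$ or $s^*_{h^*}$ from Proposition \ref{sections}. Then $\mm\circ s$ and $\bb\circ s$ are locally injective.
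\end{proposition}

\begin{proof}
Suppose first that $s=s_h$. Fix $x_0\in\T$, put $E_0=s(x_0)$, and let $\Sigma\subset E_0$ be the corresponding surface. Choose $k'$ with $S_{k'}<\Sigma$. Take coordinates $(x,y)$ near $E_0$ as in Section \ref{order}. In them, $s$ is the graph of a function $y(x)$, and $L_{k'}$ is the graph of a symmetric matrix $A(E)$ depending continuously on $E$.

By Theorem D, $dy(x_0)-A(E_0)$ is positive definite. So there are $\varepsilon>0$, an open neighborhood $W$ of $E_0$ and a closed coordinate ball $U$ around $x_0$ such that
$$dy(x)-A(E)\geq\varepsilon\,\Id\qquad\text{for all }x\in U,\ E\in W .$$
The sections $p_m$ and $p_\mu$ depend continuously on their parameters. After shrinking $U$, each of them that meets $s(U)$ therefore maps $U$ into $W$.

Let $p$ be such a section, and write it over $U$ as the graph of $y_\infty$. By Lemma \ref{approx}, $y_\infty$ is the uniform limit on $U$ of functions $y_n$ whose graphs are $k_n$-sections. For large $n$ these graphs lie in $W$, and $k_n<k'$. By \eqref{chain}, $dy_n\leq A$ along the graph of $y_n$. Thus $d(y-y_n)\geq\varepsilon\,\Id$ on $U$. Integrating along a segment and letting $n\to\infty$, we obtain
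$$(x-x')\cdot\big((y-y_\infty)(x)-(y-y_\infty)(x')\big)\geq\varepsilon|x-x'|^2\qquad\text{for }x,x'\in U .$$
So $s$ and $p$ agree at no more than one point of $U$. This says that $\mm\circ s$ and $\bb\circ s$ are injective on $U$.

For $s=s^*_{h^*}$, let $A(E)$ be the matrix of $iL_{k'}$. At $E_0$ we have $iL(\Sigma)\prec iL_{k'}$, by Theorem D and \eqref{reverse}. By \eqref{chain}, $dy_n\geq A$ along the graph of $y_n$. The same argument applies with the inequalities reversed.
\end{proof}

\section{The proof of Theorems A, A* and B}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{sections}, we must show that $\bb\circ s_h:\T\to\ML$ is bijective. It is continuous, and it is locally injective by Proposition \ref{local}.

By Lemma \ref{upper}, the metrics $\mm(s_h(x))$ lie in a compact set that does not depend on $x$. If $\bb(s_h(x))$ also stays in a compact set, then so does $s_h(x)$, by Theorem \ref{three}. Hence so does $x=\cc(s_h(x))$. The map is therefore proper, and it is a homeomorphism by Lemma \ref{cover}.
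\end{proof}

\begin{proof}[Proof of Theorem A*]
The map $\mm\circ s^*_{h^*}:\T\to\T$ is continuous and locally injective. By Lemma \ref{upper}, the laminations $\bb(s^*_{h^*}(x))$ lie in a compact set that does not depend on $x$. So the map is proper, as above, and it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal D=\{m\in\T:\theta(h,m)<1\}$. By Lemma \ref{upper}, $\mm\circ s_h$ takes values in $\mathcal D$. This proves that the condition is necessary. It also shows that the open set $\mathcal D$ is non-empty, hence contractible.

On a compact subset of $\mathcal D$, the function $\theta(h,\cdot)$ is bounded by some $\theta_0<1$. So $\mm\circ s_h:\T\to\mathcal D$ is proper by Corollary \ref{compact}. It is locally injective by Proposition \ref{local}, and it is a homeomorphism by Lemma \ref{cover}.
\end{proof}

\section{Two smooth boundary components}

\begin{proof}[Proof of Theorem C]
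Suppose that one end contains both $\Sigma_0$ and $\Sigma_1$. By Lemma \ref{maxprinciple}, a leaf $S_k$ with $\max K_{h_0}<k<\min K_{h_1}$ separates them, and $\Sigma_0<\Sigma_1$. Hence $h_1$ strictly dominates $h_0$.

Call a pair $(h_0,h_1)$ \emph{allowed} if it satisfies the curvature hypotheses and $\theta(h_1,h_0)<1$. Its solutions are the intersection points of the sections $s_{h_0}$ and $s_{h_1}$. Every such intersection is transverse, by the previous paragraph and Theorem D. At a solution $E$, Lemma \ref{upper} gives
\begin{equation}\label{last}
\theta(h_1,\mm(E))\leq\theta(h_1,h_0)<1 .
\end{equation}
By Corollary \ref{compact}, the solutions along a smooth compact path of allowed pairs form a compact set. So their number is finite and constant along the path.

We now reduce to the case where $h_0$ has constant curvature. By Gauss--Bonnet, $\min K_{h_1}<0$, so $K_{h_0}<0$. Write $h_0=e^{2\varphi}m_0$ with $m_0$ hyperbolic. For $t\in[0,1]$, the curvature of $e^{2t\varphi}m_0$ has the sign of $-1-t\Delta\varphi$, which is negative. Rescaling this path, we join $h_0$ to a metric of constant curvature through metrics of curvature in $(-1,0)$.

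The pair $(h_0,Th_1)$ is allowed for every $T\geq1$. When $T$ is large, it remains allowed as $h_0$ moves along this path. So we may assume that $h_0$ has constant curvature $k<\min K_{h_1}$.

In this case the solutions correspond to the preimages of $|k|h_0$ under the smooth map
$$\Phi:\T\to\big\{m\in\T:\theta(h_1,m)<|k|^{1/2}\big\},\qquad\Phi(x)=|k|\,I_k\big(s_{h_1}(x)\big).$$
The target is open and contractible. The map $\Phi$ is proper by \eqref{last} and Corollary \ref{compact}.

A vector in the kernel of $d\Phi$ gives a deformation that, after reparametrization, preserves the metric of $S_k$. By Lemma \ref{deform}, its class lies in $L_k\cap L(\Sigma_1)$, which is zero by Theorem D. So $\Phi$ is locally injective. By Lemma \ref{cover} it is a homeomorphism, and there is exactly one solution.
\end{proof}

\end{document}
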